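# Polynomials in arbitrary categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber showed that the polynomials in a category with pullbacks form a bicategory, which acts on the slices by polynomial functors. We prove this for an arbitrary category or 2-category. We also classify all natural transformations between polynomial functors: each is a morphism of polynomials twisted by an element of an isotropy monoid. This decides when Weber's homomorphism is locally full. Given finite limits, we characterise the polynomial functors among the strong functors, and answer a question of Kock and Kock by showing that a local strong right adjoint need not be polynomial.

## 1. Introduction

The categorical reading of polynomials, which originates with Joyal, is already visible in the example $x^2+xy$. Let $I$ be the set of its two variables, $B$ the set of its two monomials, $E$ the set of the four occurrences of a variable, and $J$ a singleton indexing the output. Each occurrence belongs to a variable and to a monomial, so there are functions
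$$I\xleftarrow{\ s\ }E\xrightarrow{\ p\ }B\xrightarrow{\ t\ }J. \tag{1}$$
Substituting sets for the variables gives a functor $P:\mathbf{Set}/I\to\mathbf{Set}/J$. An element of $PX$ is a monomial whose occurrences are labelled by elements of $X$ of the right sorts. More generally, a map $T\to PX$ consists of a map $T\to B$ and a map $T\times_BE\to X$ over $I$.

Gambino and Kock [GK] studied the diagrams (1) in a locally cartesian closed category $\mathcal E$, where $P=\Sigma_t\Pi_p\Delta_s$. They showed that these diagrams form a bicategory whose 2-cells correspond to the *strong* natural transformations. Weber [W1, Theorems 3.1.10 and 3.2.6] assumed only that $\mathcal E$ has pullbacks and that $p$ is exponentiable. He constructed a bicategory of polynomials and cartesian morphisms, with a homomorphism $\mathbf P_{\mathcal E}$ to $\mathbf{CAT}$. He proved that its hom functors are faithful and conservative, and noted that they need not be full.

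Since then, Shapiro and Spivak [SS] have added the non-cartesian morphisms in Weber's setting. Walker [Wa] has found universal properties of bicategories of polynomials, and Street [St] has recast polynomials as spans in a bicategory. Elmanto and Haugseng [EH], for $\infty$-categories, and Hua and Xu [HX], for $\pi$-clans, do not need all pullbacks. They assume instead classes of maps closed under pullback, composition and dependent product.

The description of maps $T\to PX$ above involves neither $\Delta_s$ nor $\Pi_p$. It makes sense as soon as pullbacks along $p$ exist and the *composite* $\Sigma_s\Delta_p$ has a right adjoint. We take this as the definition of a polynomial. It is Weber's definition when $\mathcal E$ has pullbacks, and it also covers, for instance, the extended powers of smooth manifolds. Our main results, Theorems 3.2.1 and 3.3.4, hold for **every category** $\mathcal E$.

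* Polynomials form a bicategory, and $\mathbf P_{\mathcal E}$ is a homomorphism with faithful and conservative hom functors.
* The natural transformations between two polynomial functors, strong or not, correspond to triples $(f,g,\theta)$. Here $f$ and $g$ are arrows of $\mathcal E$, and $\theta$ is a natural endomorphism of a domain functor $\mathcal E/A\to\mathcal E$. The morphisms of polynomials are the triples with $\theta=1$.
* All cartesian transformations come from morphisms of polynomials if and only if these domain functors have no nontrivial automorphisms.

Such automorphisms form the isotropy groups of Funk, Hofstra and Steinberg [FHS]. To obtain the bicategory we recognise the transformations with $\theta=1$ by means of a membership relation, and then transport the structure of a strict 2-category. The idea of equipping a functor with a membership relation is due to Hoogendijk and de Moor [HM]. Theorem 3.4.2 gives a version relative to a class of maps, with no stability under pullback or composition required. For ordinary categories it includes the polynomials of [EH] and [HX]. We do not treat $\infty$-categories or universal properties.

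Section 4 concerns the image of $\mathbf P_{\mathcal E}$ on 1-cells. Kock and Kock [KK] proved that, over a locally cartesian closed category, local *fibred* right adjoints are polynomial. In their closing paragraph, "Is strength sufficient?", they ask whether this holds for local *strong* right adjoints. Theorem 4.2.1 shows that it does not: the unreduced suspension of simplicial sets is a counterexample. Theorem 4.1.3 identifies the missing condition over any finitely complete category.

Section 5 treats arbitrary 2-categories and characterises the polynomial 2-functors over $\mathbf{Cat}$. There we must use different 3-cells from those of [W1, §4.1], because the latter do not always induce modifications (Example 5.1.3).

*Notations.* We write $[n]$ for the ordinal $\{0<\dots<n\}$. An object of a slice $\mathcal E/A$ is usually named by its domain, and $1$ is the terminal object $1_A$. The domain functor is $\Sigma_A:\mathcal E/A\to\mathcal E$, and $\Sigma_f$ is composition with $f$. A natural transformation is *cartesian* when its naturality squares are pullbacks.

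## 2. Elementary notions

In Section 2.1 we collect some facts about slices. In Section 2.2 we use isotropy to describe all natural transformations between functors of the form $\Sigma_s\Delta_p$. Throughout, $\mathcal E$ is an arbitrary category.

### 2.1. Carrable morphisms and slices

A morphism $p:E\to B$ is *carrable* when its pullback along every $b:Y\to B$ exists. We denote this pullback by $b^*E$ or $Y\times_BE$, its projections to $Y$ and $E$ by $\pi$ and $\rho$, and arrows into it by pairs $(y,e)$. We choose $1_B^*E=E$. Pullback gives a right adjoint $\Delta_p$ to $\Sigma_p$, with counit $\pi$. Carrable morphisms are closed under composition and pullback, and we identify iterated pullbacks by the canonical isomorphisms.

We use three standard facts.

**(S1)** Let $\mathcal C$ have a terminal object $1$, and let $G:\mathcal C\to\mathcal E$ be a functor. Natural transformations from $G$ to the constant functor at $A$ correspond to arrows $G1\to A$.

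**(S2)** Let $L\dashv R:\mathcal C\to\mathcal C'$ and $X\in\mathcal C$. The induced functor $R_X:\mathcal C/X\to\mathcal C'/RX$ has a left adjoint, which sends $Y\to RX$ to its transpose $LY\to X$.

**(S3)** Let $U\dashv V$ with counit $\varepsilon$. Then $\theta\mapsto(H\varepsilon)(\theta V)$ is a bijection from transformations $G\to HU$ to transformations $GV\to H$.

### 2.2. Isotropy

**2.2.1. Definition.** The *isotropy monoid* $\mathcal Z(A)$ of $A\in\mathcal E$ is the monoid of natural endomorphisms of $\Sigma_A$. Its group of units is the *isotropy group* of $A$.

Thus $\theta\in\mathcal Z(A)$ assigns to each $e:T\to A$ an arrow $\theta_e:T\to T$, in such a way that
$$\theta_e\,h=h\,\theta_{eh}\qquad\text{for all }h:T'\to T. \tag{2}$$
We write $\theta_1$ for the component at $1_A$.

**2.2.2. Examples.**

1. If $\mathcal E$ has a terminal object $1$, then by (2) each $\theta_e$ fixes all points $1\to T$. So the isotropy monoids are trivial when $1$ is a generator, as for sets, spaces and smooth manifolds.
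2. In $\mathbf{Cat}$, an endomorphism of $[n]$ fixing all points is the identity. By (2), $\theta_eh=h$ for all $h:[n]\to T$. So the isotropy monoids of $\mathbf{Cat}$ are trivial, and likewise those of simplicial sets.
3. In $G$-sets, the component of $\theta$ at the map $G\to A$ picking out $a$ is right multiplication by some $\gamma(a)\in G$. By (2), $\theta_e(z)=\gamma(ez)z$ for all $e$ and $z$. This identifies $\mathcal Z(A)$ with the set of maps $\gamma:A\to G$ satisfying $\gamma(ka)=k\gamma(a)k^{-1}$.

**2.2.3. Lemma.** *Consider spans $B\xleftarrow{q}F\xrightarrow{r}I$ and $B\xleftarrow{p}E\xrightarrow{s}I$ with $p$ and $q$ carrable. Natural transformations $\alpha:\Sigma_r\Delta_q\to\Sigma_s\Delta_p$ correspond bijectively to pairs of an arrow $g:F\to E$ and an element $\theta\in\mathcal Z(F)$ such that*
$$sg=r,\qquad pg=q\theta_1 .$$
*The component of $\alpha$ at $b:Y\to B$ is given by*
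$$\alpha_b\,(y,e)=(y\theta_e,\;ge). \tag{3}$$
*Moreover, $\alpha$ is invertible if and only if $g$ and $\theta$ are.*

*Proof.* A natural family of arrows $Y\times_BF\to Y\times_BE$ in $\mathcal E$ consists of natural families $\beta_b:Y\times_BF\to Y$ and $Y\times_BF\to E$ whose composites to $B$ agree. By (S1), the second family is $g\rho$ for a unique $g:F\to E$. Again by (S1), the composites to $B$ agree if and only if $\beta_1=pg$, and the family lies over $I$ if and only if $sg=r$.

Now $\beta$ is a transformation $\Sigma_F\Delta_q\to\Sigma_B$. By (S3) it corresponds to a unique $\theta:\Sigma_F\to\Sigma_B\Sigma_q=\Sigma_F$, with $\beta_b=\pi\theta_\rho$. Hence $\beta_1=q\theta_1$, and (2) gives $\beta_b(y,e)=\pi(y,e)\theta_e=y\theta_e$. This proves the bijection and (3).

By (3), the pair $(g,\theta)$ followed by $(g',\theta')$ is the pair $(g'g,\ e\mapsto\theta_e\theta'_{ge})$. If these two are mutually inverse, then $g'=g^{-1}$ and $\theta'_{ge}$ is inverse to $\theta_e$.

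Conversely, suppose that $g$ and $\theta$ are invertible, and put $\theta'_{e}=(\theta_{g^{-1}e})^{-1}$ for $e:T\to E$. By (2) we have $p=q\theta_1g^{-1}=qg^{-1}\theta_{g^{-1}}$, so $qg^{-1}=p\theta'_1$. Also $rg^{-1}=s$. Thus $(g^{-1},\theta')$ defines a transformation, and the composition formula shows that it is inverse to $\alpha$. ∎

## 3. Polynomials in categories

We define polynomials in Section 3.1, classify the transformations between their functors in Section 3.2, and construct the bicategory in Section 3.3. The relative version is in Section 3.4. The category $\mathcal E$ remains arbitrary.

### 3.1. Polynomials and their functors

**3.1.1. Definition.** A *polynomial* $P:I\to J$ is a diagram (1) such that $p$ is carrable and $L=\Sigma_s\Delta_p:\mathcal E/B\to\mathcal E/I$ has a right adjoint $R$. We choose $R$ with $R1=1$. The *associated functor*, also written $P$, is $\Sigma_tR:\mathcal E/I\to\mathcal E/J$. A functor is *polynomial* when it is isomorphic to one of this form.

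The following observation is known (compare [N, Corollary 1.2]). It shows that the definition extends Weber's.

**3.1.2. Proposition.** *If $\mathcal E$ has pullbacks, then (1) is a polynomial if and only if $p$ is exponentiable. In that case $P\cong\Sigma_t\Pi_p\Delta_s$.*

*Proof.* If $\Pi_p$ exists, take $R=\Pi_p\Delta_s$. Conversely, given $R$ and $W\in\mathcal E/E$, pull back $R\Sigma_sW\to R\Sigma_s1=RL1$ along the unit $1\to RL1$. Maps from $Y$ to this pullback correspond to maps $LY\to\Sigma_sW$ over $L1=E$, that is, to maps $\Delta_pY\to W$. ∎

**3.1.3. Example.** An $n$-sheeted covering $p:E\to B$ is carrable in the category of smooth manifolds. For a manifold $X$, let $RX\to B$ be the bundle with fibres $X^{p^{-1}(b)}$, which is locally $U\times X^n$. Working over each trivialising open set $U$, one sees that smooth maps $Y\to RX$ over $B$ correspond to smooth maps $Y\times_BE\to X$. So $1\leftarrow E\to B\to1$ is a polynomial. Its functor is an extended power, as in [BJ].

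Here $\Pi_p$ need not exist. For the trivial double cover of $\mathbb R$ it would supply all pullbacks over $\mathbb R$, including the nonexistent fibre of $(x,y)\mapsto xy$ over $0$.

By adjointness, an arrow $T\to PX$ of $\mathcal E$ amounts to an arrow $b:T\to B$ together with an arrow $x:b^*E\to X$ over $I$. We denote it by $[b,x]$. For $h:X\to X'$ over $I$ and $k:T'\to T$ we have
$$P(h)\,[b,x]=[b,hx],\qquad [b,x]\,k=[bk,\;x(k\times_BE)]. \tag{4}$$

Let $P'$ be a second polynomial $I\to J$, with primed data. For $f:B\to B'$ over $J$, put
$$F=f^*E',\qquad q=\pi:F\to B,\qquad r=s'\rho:F\to I .$$

**3.1.4. Definition.** As in [GK] and [SS], a *morphism* $P\to P'$ is a pair $(f,g)$, where $f$ is as above and $g:F\to E$ satisfies $sg=r$ and $pg=q$. The composite of $(f,g)$ with $(f',g'):P'\to P''$ is $(f'f,g'')$, where
$$g''(b,e'')=g(b,g'(fb,e'')).$$
This gives a category $\mathbf{Poly}_{\mathcal E}(I,J)$. A morphism is *cartesian* when $g$ is invertible.

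Replacing $g$ by $\rho g^{-1}:E\to E'$ identifies the cartesian morphisms with the pullback squares from $p$ to $p'$ lying over $I$ and $J$. These are the morphisms of [W1].

### 3.2. Natural transformations

**3.2.1. Theorem.** *Let $P,P':I\to J$ be polynomials in any category. Natural transformations $\phi$ between their functors correspond bijectively to triples*
$$f:B\to B'\text{ over }J,\qquad g:F\to E,\qquad\theta\in\mathcal Z(F)$$
*such that $sg=r$ and $pg=q\theta_1$. With $\alpha$ as in (3), the correspondence is*
$$\phi_X\,[b,x]=[fb,\;x\alpha_b]. \tag{5}$$
*The transformation $\phi$ is cartesian if and only if $g$ and $\theta$ are invertible.*

*Proof.* Put $f=\phi_1$. Naturality with respect to $X\to1$ says that $\phi_X$ lies over $f$. So the transformations with $\phi_1=f$ are the same as the transformations $\Sigma_fR\to R'$.

Taking mates under $L\dashv R$ and $L'\dashv R'$, these correspond to transformations $\alpha:L'\Sigma_f\to L$, and (5) is the equation relating a transformation to its mate. Since $(fb)^*E'=b^*F$, we have $L'\Sigma_f=\Sigma_r\Delta_q$. Lemma 2.2.3 now gives the bijection.

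By cancellation of pullback squares, $\phi$ is cartesian if and only if its naturality square at each $X\to1$ is a pullback. By (5), this says that $x\mapsto x\alpha_b$ is a bijection $(\mathcal E/I)(b^*E,X)\to(\mathcal E/I)(b^*F,X)$ for all $b$ and $X$. By the Yoneda lemma this means that $\alpha$ is invertible, and we apply Lemma 2.2.3 again. ∎

**3.2.2. Corollary.** *Sending $(f,g)$ to the transformation with triple $(f,g,1)$ defines a faithful and conservative functor*
$$\mathbf{Poly}_{\mathcal E}(I,J)\to\mathbf{CAT}(\mathcal E/I,\mathcal E/J).$$
*A morphism is cartesian if and only if its image is.*

*Proof.* Functoriality follows from (3) and (5). Faithfulness and the last assertion follow from Theorem 3.2.1. If the image of $(f,g)$ is invertible, then so is its component $f$. The image is also cartesian, so $g$ is invertible. Hence $(f,g)$ is an isomorphism of diagrams. ∎

### 3.3. Bicategories of polynomials

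We now express the condition $\theta=1$ in a form that is preserved by horizontal composition.

**3.3.1. Definition.** A *membership* on a functor $H:\mathcal E/I\to\mathcal E/J$ consists, for all $X\in\mathcal E/I$ and $T\in\mathcal E$, of a relation $\xi\in u$ between arrows $\xi:T\to X$ and $u:T\to HX$ of $\mathcal E$. We require that, for each $h:X\to X'$ over $I$,
$$\xi'\in H(h)u\iff\xi'=h\xi\text{ for some }\xi\in u. \tag{6}$$
A transformation $\phi$ between functors with membership *reflects membership* when $\xi\in\phi_Xu$ implies $\xi\in u$.

Give each identity functor the equality relation. Give a composite $H'H$ the composite relation, so that $\xi\in u$ when $\xi\in v\in u$ for some $v:T\to HX$. This relation satisfies (6), and the composition is strictly associative and unital.

The transformations that reflect membership are clearly closed under vertical composition. They are also closed under whiskering. Indeed, if $\xi\in v\in H'(\phi_X)u$, then by (6) $v=\phi_Xv'$ for some $v'\in u$, and so $\xi\in v'\in u$. If $\xi\in v\in\psi_{HX}u$, then $\xi\in v\in u$.

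We therefore have a strict 2-category $\mathbf{Mem}_{\mathcal E}$. Its objects are those of $\mathcal E$, its 1-cells are functors with membership, and its 2-cells are transformations that reflect membership. It has a forgetful 2-functor to $\mathbf{CAT}$.

For the functor of a polynomial we define
$$\xi\in[b,x]\iff \xi=x\,(1_T,e)\ \text{ for some }e:T\to E\text{ with }pe=b .$$
In $\mathbf{Set}$ this says that $\xi$ is one of the labels of $[b,x]$. Condition (6) follows from (4).

**3.3.2. Lemma.** *The transformation $\phi$ with triple $(f,g,\theta)$ reflects membership if and only if $\theta=1$.*

*Proof.* By (3) and (5), the members of $\phi_X[b,x]$ are the arrows $x(\theta_e,ge)$, where $e:T\to F$ and $qe=b$. If $\theta=1$, these are members of $[b,x]$.

Conversely, let $e:T\to F$ be arbitrary, and take $b=qe$, $X=b^*E$ and $x=1_X$. If $\phi$ reflects membership, then $(\theta_e,ge)$ is a member of $[b,1_X]$. Its first component is therefore $1_T$. ∎

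Let $P:I\to J$ and $P':J\to K$ be polynomials. Regard $B$ as an object of $\mathcal E/J$. Let $c:C\to B'$ be $R'B$, put $D=c^*E'$, and let $w:D\to B$ be the counit. Finally put $G=w^*E$. We define $P'\circ P$ to be
$$I\xleftarrow{\ s\rho\ }G\longrightarrow C\xrightarrow{\ t'c\ }K,$$
whose middle map is the composite of the projections $G\to D\to C$. When $\mathcal E$ has pullbacks, $C=\Pi_{p'}\Delta_{s'}B$, and this is the composite of [GK] and [W1].

**3.3.3. Lemma.** *The diagram $P'\circ P$ is a polynomial, and its functor is isomorphic to $P'P$ in $\mathbf{Mem}_{\mathcal E}$.*

*Proof.* Both projections are pullbacks of carrable maps, so the middle map is carrable.

Identify $(\mathcal E/J)/B$ with $\mathcal E/B$, and $(\mathcal E/B')/C$ with $\mathcal E/C$. By (S2), the functor $R'_B:\mathcal E/B\to\mathcal E/C$ has a left adjoint sending $y:Y\to C$ to $w\rho:y^*D\to B$. Following this by $L$ gives the functor $y\mapsto y^*G$, which therefore has the right adjoint $R'_BR$. So $P'\circ P$ is a polynomial, with functor $\Sigma_{t'c}R'_BR=P'P$. Any other choice of right adjoint is isomorphic to this one, compatibly with the notation $[y,x]$.

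It remains to compare the memberships. Under the composite adjunction, $[y,x]$ with $y:T\to C$ and $x:y^*G\to X$ is the arrow $[cy,v]:T\to P'PX$, where $v=[w\rho,x]:y^*D\to PX$.

The members of $[cy,v]$ for $P'$ are the arrows $v(1_T,d)$ with $d:T\to D$ over $y$. By (4), the members of $v(1_T,d)$ for $P$ are the arrows $x(1_T,(d,e))$ with $pe=wd$. Such pairs $(d,e)$ are exactly the arrows $T\to G$ over $y$. So the two memberships agree. ∎

**3.3.4. Theorem.** *Let $\mathcal E$ be any category.*

1. *The objects of $\mathcal E$, the polynomials and their morphisms form a bicategory $\mathbf{Poly}_{\mathcal E}$, with the composition of 1-cells defined above. The cartesian morphisms form a sub-bicategory. Taking associated functors is a homomorphism*
$$\mathbf P_{\mathcal E}:\mathbf{Poly}_{\mathcal E}\to\mathbf{CAT},\qquad I\mapsto\mathcal E/I,$$
*whose hom functors are faithful and conservative.*
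2. *The hom functors are all full on cartesian transformations if and only if all isotropy groups of $\mathcal E$ are trivial.*
3. *If all isotropy monoids of $\mathcal E$ are trivial, then the hom functors are fully faithful. The converse holds when $\mathcal E$ has pullbacks.*

*Proof.* (1) By Theorem 3.2.1 and Lemma 3.3.2, the functors $\mathbf{Poly}_{\mathcal E}(I,J)\to\mathbf{Mem}_{\mathcal E}(I,J)$ are fully faithful. Their essential images contain the identity 1-cells, which come from the polynomials made of identities. By Lemma 3.3.3 these images are closed under composition. So they form a locally full sub-2-category of $\mathbf{Mem}_{\mathcal E}$, whose structure we transport.

Explicitly, the horizontal composite of two morphisms is the unique morphism whose image is the horizontal composite of their images, conjugated by the isomorphisms of Lemma 3.3.3. The associativity and unit constraints are the unique morphisms whose images are the evident composites of those isomorphisms. Each axiom for a bicategory holds after passing to the strict 2-category $\mathbf{Mem}_{\mathcal E}$, and so holds by faithfulness. The axioms for a homomorphism to $\mathbf{Mem}_{\mathcal E}$ hold by the definition of the constraints. We compose with the forgetful 2-functor and apply Corollary 3.2.2.

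Right adjoints and the functors $\Sigma_t$ preserve any pullbacks that exist, hence so do polynomial functors. Cartesian transformations between them are therefore closed under horizontal composition. They also include the isomorphisms, so the cartesian morphisms form a sub-bicategory.

(2), (3) Sufficiency follows from Theorem 3.2.1. For necessity, let $\theta\in\mathcal Z(A)$, and suppose either that $\theta$ is invertible or that $\mathcal E$ has pullbacks. Then $\theta_1$ is carrable, so
$$A\xleftarrow{\ \theta_1\ }A\xrightarrow{\ 1\ }A\xrightarrow{\ 1\ }A$$
is a polynomial $P'$. The triple $(1_A,\theta_1,\theta)$ defines a transformation from the identity functor to $P'$, which is cartesian when $\theta$ is invertible. By Theorem 3.2.1 it comes from a morphism of polynomials only if $\theta=1$. ∎

Thus over spaces, manifolds, simplicial sets and $\mathbf{Cat}$, *every* natural transformation between polynomial functors comes from a unique morphism of polynomials. Over $G$-sets, Example 2.2.2(3) describes all the additional ones. In one variable, the functor determines the polynomial even when isotropy is present.

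**3.3.5. Corollary.** *If $I$ is terminal, then two polynomials $I\to J$ with isomorphic functors are isomorphic.*

*Proof.* In the triple $(f,g,\theta)$ of a natural isomorphism, all three entries are invertible. We have $pg\theta_1^{-1}=q$, and the condition over $I$ is vacuous. So $(f,g\theta_1^{-1})$ is an invertible morphism of polynomials. ∎

### 3.4. Polynomials relative to a class of maps

Let $\mathcal D$ be a class of arrows of $\mathcal E$ that contains the identities and is closed under precomposition with isomorphisms. Let $\mathcal D/I$ be the full subcategory of $\mathcal E/I$ on the arrows in $\mathcal D$.

**3.4.1. Definition.** A diagram (1) is a *$\mathcal D$-polynomial* when $p$ is carrable and, for each $X\in\mathcal D/I$, the presheaf $(\mathcal E/I)(\Sigma_s\Delta_p-,X)$ on $\mathcal E/B$ is represented by an object $RX$ with $\Sigma_tRX\in\mathcal D/J$.

The next proof uses the Yoneda embedding, in the manner of [GK, 1.17] and [SS].

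**3.4.2. Theorem.** *For any $\mathcal E$ and $\mathcal D$ as above, the $\mathcal D$-polynomials and their morphisms form a bicategory. There is a homomorphism from it to $\mathbf{CAT}$ given by $I\mapsto\mathcal D/I$ and $P\mapsto\Sigma_tR$.*

*Proof.* Regard $\mathcal E$ as a full subcategory of its presheaf category $\widehat{\mathcal E}$, formed in a large enough universe. The inclusion preserves the pullbacks that exist. Since $\widehat{\mathcal E}$ is locally cartesian closed, every diagram (1) in it is a polynomial.

Consider a diagram in $\mathcal E$ with $p$ carrable, and let $\widehat R$ be its right adjoint formed in $\widehat{\mathcal E}$. Under $\widehat{\mathcal E}/B\simeq\widehat{\mathcal E/B}$, the object $\widehat RX$ is the presheaf of Definition 3.4.1. So the diagram is a $\mathcal D$-polynomial if and only if its functor $\widehat{\mathcal E}/I\to\widehat{\mathcal E}/J$ takes $\mathcal D/I$ into $\mathcal D/J$, up to isomorphism.

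This property of functors holds for identities and is closed under composition. Moreover, let $P$ and $P'$ be composable $\mathcal D$-polynomials. Then $B=P1\in\mathcal D/J$, so $C=P'B$ may be chosen in $\mathcal E$. As $p'$ and $p$ are carrable, $D$ and $G$ may also be chosen in $\mathcal E$, and $G\to C$ is carrable there. Thus the $\mathcal D$-polynomials form a locally full sub-bicategory of $\mathbf{Poly}_{\widehat{\mathcal E}}$, and $\mathbf P_{\widehat{\mathcal E}}$ restricts to the required homomorphism. ∎

For a bispan triple $(\mathcal E,\mathcal E_F,\mathcal E_L)$ of [EH] on an ordinary category, every bispan is a $\mathcal D$-polynomial with $\mathcal D=\mathcal E_L$. For a $\pi$-clan [HX], one takes $\mathcal D$ to be its distinguished class of maps.

The proof also shows that the adjoint in Definition 3.1.1 cannot be dispensed with. Let $P$ be a diagram with carrable middle map, and compose it in $\widehat{\mathcal E}$ with $X\xleftarrow{1}X\xrightarrow{1}X\to I$. The object $C$ of this composite is $PX$. So all these composites lie in $\mathcal E$ exactly when $P$ is a polynomial.

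## 4. Recognising polynomial functors

In this section $\mathcal E$ has finite limits. In Section 4.1 we characterise the polynomial functors among the strong functors. In Section 4.2 we show that the extra condition in this characterisation cannot be omitted.

### 4.1. Local strong right adjoints

For $K\in\mathcal E$ and $X\in\mathcal E/I$, write $K\otimes X$ for $K\times X\to X\to I$. A *strength* on $P:\mathcal E/I\to\mathcal E/J$ is a natural family $K\otimes PX\to P(K\otimes X)$ satisfying the unit and associativity axioms [Ko].

Let $t:B\to J$ be $P1$, and factor $P$ as $\Sigma_tR$ with $R:\mathcal E/I\to\mathcal E/B$. By naturality and the unit axiom, the strength lies over $B$, so it is a strength on $R$.

**4.1.1. Definition.** A strong functor $P$ is a *local strong right adjoint* when $R$ has a left adjoint $L$ such that the mate
$$\mu_{K,Y}:L(K\otimes Y)\to K\otimes LY$$
of the strength is invertible.

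By doctrinal adjunction [Ke], this says that $R$ is a right adjoint in the 2-category of strong functors and strong transformations. The mate inherits the axioms
$$\mu_{1,Y}=1,\qquad \mu_{K\times K',Y}=(K\otimes\mu_{K',Y})\,\mu_{K,K'\otimes Y}.$$
The *canonical strength* of a polynomial functor is the one whose mate is the evident isomorphism $(K\times Y)\times_BE\cong K\times(Y\times_BE)$.

For $b:Y\to B$, let $\gamma_Y=(1_Y,b):Y\to Y\otimes1$. This is a monomorphism in $\mathcal E/B$, natural in $Y$.

**4.1.2. Lemma.** *Let $P$ be a local strong right adjoint, and let $s:E\to I$ be $L1$. There are an arrow $p:E\to B$ and a natural transformation $\kappa:L\to\Sigma_s\Delta_p$ such that $\kappa_1=1$ and*
$$\kappa_{K\otimes Y}=(K\otimes\kappa_Y)\,\mu_{K,Y}. \tag{7}$$
*If $\kappa$ is invertible, then $(s,p,t)$ is a polynomial whose functor, with its canonical strength, is isomorphic to $P$.*

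*Proof.* Consider $\mu_{Y,1}L(\gamma_Y):LY\to Y\times E$. By naturality of $\mu$ and the unit axiom, its second component is $L(!):LY\to L1$. Call its first component $a_Y:LY\to Y$. This is natural in $Y$. Put $p=a_1$ and $\kappa_Y=(a_Y,L(!))$.

We have $\gamma_{K\otimes Y}=K\otimes\gamma_Y$, so associativity and naturality of $\mu$ give
$$\mu_{K\times Y,1}\,L(\gamma_{K\otimes Y})=\bigl(K\otimes(\mu_{Y,1}L(\gamma_Y))\bigr)\,\mu_{K,Y}.$$
This is (7). If $\kappa$ is invertible, then $\Sigma_s\Delta_p\dashv R$, and (7) says that the given strength is the canonical one. ∎

**4.1.3. Theorem.** *Let $\mathcal E$ have finite limits. For a strong functor $P:\mathcal E/I\to\mathcal E/J$ the following are equivalent.*

*(a) $P$ is isomorphic, as a strong functor, to the functor of a polynomial.*

*(b) $P$ is a local strong right adjoint and $L$ preserves pullbacks.*

*If $\mathcal E$ is a topos, they are also equivalent to:*

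*(c) $P$ is a local strong right adjoint and $L$ preserves monomorphisms.*

*Proof.* The implications (a)⇒(b)⇒(c) are clear. For the converses we show that $\kappa$ is invertible. Write $L'=\Sigma_s\Delta_p$. By (7), each $\kappa_{K\otimes1}$ is invertible.

Assume (b). Every $b:Y\to B$ is the pullback in $\mathcal E/B$ of
$$Y\otimes1\xrightarrow{\ b\otimes1\ }B\otimes1\xleftarrow{\ \gamma_1\ }1 .$$
Both $L$ and $L'$ preserve this pullback, and $\kappa$ is invertible at the three objects displayed. So $\kappa_Y$ is invertible.

Assume (c), with $\mathcal E$ a topos. The arrow $L'(\gamma_Y)\kappa_Y=\kappa_{Y\otimes1}L(\gamma_Y)$ is monic, so every component of $\kappa$ is monic. Let $Y\otimes1\rightrightarrows W$ be the cokernel pair of $\gamma_Y$. Both $L$ and $L'$ are left adjoints that preserve monomorphisms, and in the topos $\mathcal E/I$ a monomorphism is the equaliser of its cokernel pair. So $LY$ and $L'Y$ are the equalisers of
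$$L(Y\otimes1)\rightrightarrows LW\qquad\text{and}\qquad L'(Y\otimes1)\rightrightarrows L'W .$$
Since $\kappa_{Y\otimes1}$ is invertible and $\kappa_W$ is monic, $\kappa_Y$ is invertible. ∎

Preservation of monomorphisms was used as a necessary condition in [W2, Example 2.5], to show that the free category monad on graphs is not polynomial.

**4.1.4. Corollary.** *Over a Boolean topos, every local strong right adjoint between slices is polynomial.*

*Proof.* The monomorphisms in the slices are the coproduct injections, and $L$ preserves these. ∎

### 4.2. Suspension

The unreduced suspension $SX$ of a simplicial set $X$ has two kinds of $n$-simplices: the two constant maps $[n]\to[1]$, and the pairs $(\beta,x)$ with $\beta:[n]\to[1]$ surjective and $x\in X_n$. An operator $\alpha$ sends $(\beta,x)$ to $(\beta\alpha,\alpha^*x)$ if $\beta\alpha$ is surjective, and to the constant $\beta\alpha$ otherwise. A strength on $S$ is given by $(k,(\beta,x))\mapsto(\beta,(k,x))$, and by $(k,\beta)\mapsto\beta$ for constant $\beta$.

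**4.2.1. Theorem.** *The functor $S:\mathbf{sSet}\to\mathbf{sSet}$ is a local strong right adjoint. It is not polynomial, even as a functor without strength.*

*Proof.* We have $S1=\Delta^1$. Identify $\mathbf{sSet}/\Delta^1$ with the presheaves on the category of simplices $\beta:[n]\to[1]$. Then $(RX)(\beta)=\mathbf{sSet}(\ell\beta,X)$, where $\ell\beta=\Delta^n$ for surjective $\beta$ and $\ell\beta=\emptyset$ otherwise. This $\ell$ is a functor, since $\beta$ is surjective whenever some $\beta\alpha$ is. So $R$ has a left adjoint $L$, the cocontinuous extension of $\ell$.

The domain and codomain of $\mu_{K,Y}$ are cocontinuous in each variable. To prove it invertible we may therefore take $K=\Delta^m$ and $Y=(\Delta^n,\beta)$. If $\beta$ is constant, both sides are empty.

Suppose that $\beta$ is surjective. Let $Q$ be the poset $[m]\times[n]$, with nerve $NQ$, and let $b:Q\to[1]$ be the projection followed by $\beta$. Call a simplex $\tau:[k]\to Q$ *crossing* when $b\tau$ is surjective. A map $K\otimes Y\to RX$ is a family of simplices $x_\tau$ of $X$, indexed by the crossing $\tau$, such that $x_{\tau\alpha}=\alpha^*x_\tau$ whenever $\tau\alpha$ is crossing. Precomposition with $\mu_{K,Y}$ restricts a map $NQ\to X$ to the crossing simplices. We must show that every such family extends uniquely to $NQ$.

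The poset $Q$ has a least element $\bot$ and a greatest element $\top$, with $b\bot=0$ and $b\top=1$. So for every $\tau$, the simplex
$$\tau^+=(\bot\le\tau_0\le\dots\le\tau_k\le\top)$$
is crossing. We have $\tau=\tau^+\iota$, where $\iota(i)=i+1$. Any extension must therefore be given by $\bar x_\tau=\iota^*x_{\tau^+}$, and this equals $x_\tau$ when $\tau$ is crossing.

For $\alpha:[j]\to[k]$, let $\alpha^+:[j+2]\to[k+2]$ be the endpoint-preserving map with $\alpha^+\iota=\iota\alpha$. Then $(\tau\alpha)^+=\tau^+\alpha^+$, so
$$\bar x_{\tau\alpha}=\iota^*(\alpha^+)^*x_{\tau^+}=\alpha^*\bar x_\tau .$$
Thus $\bar x$ is a simplicial map, and $\mu$ is invertible.

Finally, suppose that $S$ is the functor of a polynomial $1\leftarrow E\to B\to1$. Then $B\cong\Delta^1$, and a vertex of $SX$ is a vertex $v$ of $B$ together with a map $v^*E\to X$. Since $S\emptyset$ has two vertices, both fibres $v^*E$ are empty. So $E$ has no vertices, hence is empty, and $S$ is constant. But $S\emptyset=\partial\Delta^1$ and $S1=\Delta^1$. ∎

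## 5. Polynomials in 2-categories

In Section 5.1 we carry Sections 3.1–3.3 over to an arbitrary 2-category. In Section 5.2 we determine which 2-functors between slices of $\mathbf{Cat}$ are polynomial.

### 5.1. Polynomial 2-functors

Let $\mathcal K$ be a 2-category, with strict slices $\mathcal K/A$. In Definition 3.1.1 we now require the pullbacks along $p$ to be 2-categorical pullbacks, and $R$ to be a right 2-adjoint. We let $\mathcal Z(A)$ consist of the 2-natural endomorphisms of $\Sigma_A$. A transformation is called cartesian when it is so in the underlying categories. We define a *3-cell* between two morphisms of polynomials to be a modification between their 2-natural transformations.

Following [W1], a *2-bicategory* is a bicategory whose homs are 2-categories, with 2-functorial composition and 2-natural constraints.

**5.1.1. Theorem.** *Theorems 3.2.1 and 3.3.4 hold for every 2-category $\mathcal K$, with 2-functors and 2-natural transformations in place of functors and natural transformations. With the 3-cells just defined, $\mathbf{Poly}_{\mathcal K}$ is a 2-bicategory, and $\mathbf P_{\mathcal K}:\mathbf{Poly}_{\mathcal K}\to\mathbf{2\text{-}CAT}$ is a homomorphism of 2-bicategories.*

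*Proof.* Fact (S1) holds for 2-natural transformations, because $1$ is 2-terminal in each slice. Facts (S2) and (S3), and the mate correspondence, hold for 2-adjunctions. A family of arrows into the 2-categorical pullbacks $Y\times_BE$ is 2-natural if and only if its two components are.

These are the only means by which adjunctions and transformations were constructed in Lemma 2.2.3, Theorem 3.2.1 and Lemma 3.3.3. The other steps, including those about membership and cartesianness, involve only 1-cells of $\mathcal K$. So the proofs apply as written.

With all modifications as 3-cells, $\mathbf{Mem}_{\mathcal K}$ is a strict 3-category, and each 2-functor $\mathbf{Poly}_{\mathcal K}(I,J)\to\mathbf{Mem}_{\mathcal K}(I,J)$ is an isomorphism on hom categories. The transport of structure in Theorem 3.3.4 therefore yields 2-functorial composition and 2-natural constraints. ∎

Over $\mathbf{Cat}$ the 3-cells also have a description by diagrams. Write $[1]\times P$ for the polynomial $I\leftarrow[1]\times E\to[1]\times B\to J$.

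**5.1.2. Corollary.** *The category $\mathbf{Cat}$ and the 2-category $\mathbf{Cat}$ have the same polynomials. Every natural transformation between their functors is 2-natural and comes from a unique morphism of polynomials. The 3-cells between morphisms $m_0,m_1:P\to P'$ correspond to the morphisms $[1]\times P\to P'$ that restrict to $m_0$ and $m_1$.*

*Proof.* The 2-functor $\Sigma_s\Delta_p$ preserves the tensors $[1]\otimes-$, so an ordinary right adjoint to it is a right 2-adjoint. The second assertion follows from Example 2.2.2(2) and Theorems 3.3.4 and 5.1.1. A modification is a natural transformation $[1]\otimes P(-)\to P'$ with the given ends. Since $[1]\otimes P(-)$ is the functor of $[1]\times P$, the third assertion follows from the second. ∎

In [W1, §4.1], a 3-cell between cartesian morphisms is instead a compatible pair of 2-cells, one between the maps $E\to E'$ and one between the maps $B\to B'$. The next example shows that $\mathbf P_{\mathbf{Cat}}$ does not extend to such pairs. The assertion about 3-cells in [W1, Theorem 4.1.4] therefore needs amending.

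**5.1.3. Example.** Take $I=J=1$. Let $p$ be the map from the discrete category $\{a,b\}$ to $[0]$, so that $PX=X^2$. Let $E'$ be the poset in which each of $a,b$ lies below each of $a',b'$. Let $p':E'\to[1]$ have fibres $\{a,b\}$ and $\{a',b'\}$. Like every functor to $[1]$, it is exponentiable by the Giraud–Conduché criterion.

The two fibres give cartesian morphisms $m_0,m_1:P\to P'$. The arrows $a\to a'$, $b\to b'$ and $0\to1$ give a compatible pair of 2-cells between them.

Now let $X$ be discrete, with objects $x\ne y$. An arrow of $P'X$ over $0\to1$ is a functor $E'\to X$, and is constant since $E'$ is connected. So there is no arrow $m_0(x,y)\to m_1(x,y)$, and hence no modification $m_0\to m_1$.

### 5.2. Polynomial 2-functors over Cat

For a 2-functor $P:\mathbf{Cat}/I\to\mathbf{Cat}/J$, we again write $P=\Sigma_tR$, where $t:B\to J$ is $P1$. A *full embedding* is a fully faithful functor that is injective on objects.

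**5.2.1. Theorem.** *A 2-functor $P:\mathbf{Cat}/I\to\mathbf{Cat}/J$ is polynomial if and only if $R$ has a left 2-adjoint $L$ that preserves full embeddings.*

*Proof.* The condition is necessary because full embeddings are stable under pullback.

For the converse, note that $K\otimes X$ is the tensor in a slice of $\mathbf{Cat}$. So 2-functors and 2-natural transformations between slices are the same as strong functors and strong transformations, and $P$ is a local strong right adjoint. By Theorem 4.1.3 it suffices to show that $L$ preserves pullbacks.

We use the natural maps $a_Y:LY\to Y$ from the proof of Lemma 4.1.2. Regard each $\sigma:[n]\to B$ as an object of $\mathbf{Cat}/B$. We claim that for each $\alpha:[m]\to[n]$ the comparison
$$L(\sigma\alpha)\longrightarrow[m]\times_{[n]}L\sigma \tag{8}$$
is invertible.

*Step 1: every object of $L\sigma$ over $i\in[n]$ comes from $L(\sigma i)$.* This is trivial for $n=0$. Let $n=1$ and $i=0$, so that $\sigma$ is an arrow $b\to b'$. Let $\tau:[2]\to B$ be the composable pair $(1_b,\sigma)$. Then $\tau$ is the pushout of $[1]\otimes b$ and $\sigma$ along $b$, so
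$$L\tau\cong([1]\times Lb)+_{\{1\}\times Lb}L\sigma .$$
The objects coming from $L\sigma$ lie over $\{1,2\}$. So every object of $L\tau$ over $0$ comes from the vertex $0$. Now $\sigma$ is a retract of $\tau$, by maps preserving the vertex $0$, so the same holds for $\sigma$. The case $i=1$ is dual.

For $n>1$, $\sigma$ is the colimit of its consecutive edges glued along their vertices. Both $L$ and the functor $\mathrm{ob}:\mathbf{Cat}\to\mathbf{Set}$ preserve colimits. So every object of $L\sigma$ comes from an edge, and hence from the vertex over which it lies.

*Step 2: (8) is invertible.* If $\alpha$ is injective, then $L(\sigma\alpha)\to L\sigma$ is a full embedding. By Step 1 its image consists of all the objects over the image of $\alpha$, so (8) is invertible. If $\alpha$ is $[1]\to[0]$, then $\sigma\alpha=[1]\otimes\sigma$, and by (7) the map (8) is the isomorphism $\mu_{[1],\sigma}$. By pasting pullbacks, these cases give the claim whenever $m=1$.

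For general $\alpha$ it follows that (8) becomes invertible after pullback along every $[1]\to[m]$. So it is bijective on arrows, and hence invertible.

*Step 3: gluing.* Define a simplicial set $M$ whose $n$-simplices are the pairs of a functor $\sigma:[n]\to B$ and a section of $a_\sigma$. The operators act by pulling back sections, using (8). There are evident maps from $M$ to the nerves $NB$ and $NI$. By (8), the pullback of $M$ along $\sigma:\Delta^n\to NB$ is $N(L\sigma)$, naturally in $\sigma$.

A chain of $n$ composable edges of $M$ lies over the spine of a unique $\sigma$. Its fillers in $M$ are its fillers in $N(L\sigma)$, so there is exactly one. Thus $M$ is the nerve of a category $\widetilde E$ over $B$ and $I$.

For $Y\in\mathbf{Cat}/B$, the nerve $NY$ is the colimit of its simplices $\sigma$. Colimits of simplicial sets are stable under pullback, so $N(Y\times_B\widetilde E)=\operatorname{colim}N(L\sigma)$. The nerve functor is fully faithful, so it reflects colimits. Hence
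$$Y\times_B\widetilde E\;\cong\;\operatorname{colim}L\sigma\;\cong\;LY$$
over $I$, naturally in $Y$. So $L$ preserves pullbacks. ∎

The condition on full embeddings cannot be dropped.

**5.2.2. Example.** Define $R:\mathbf{Cat}\to\mathbf{Cat}/[2]$ as follows. The objects of $RX$ are the pairs $(i,x)$ with $i\in[2]$ and $x\in X$. The set of arrows $(i,x)\to(j,y)$ is $X(x,y)$ if $j-i\in\{0,1\}$, a singleton if $j-i=2$, and empty otherwise. Composition is induced by that of $X$.

The arrows over each arrow of $[2]$ form the set $\mathrm{mor}\,X$ or $(\mathrm{ob}\,X)^2$. So $R$ preserves limits and filtered colimits, and has a left adjoint $L$ by local presentability. It also preserves cotensors with $[1]$: over $i\to j$, a commutative square between arrows of the fibres is a commutative square of $X$ if $j-i\le1$, and exists uniquely if $j-i=2$. So $L$ is a left 2-adjoint.

However, $L$ sends the full embedding $\{0<2\}\subset[2]$ to the inclusion of the discrete category $\{0,2\}$ in $[2]$, which is not full. So $R$ is a right 2-adjoint between slices of $\mathbf{Cat}$ that is not polynomial.

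## References

[BJ] T. Bisson and A. Joyal, The Dyer–Lashof algebra in bordism, *C. R. Math. Rep. Acad. Sci. Canada* 17 (1995).

[EH] E. Elmanto and R. Haugseng, On distributivity in higher algebra I: the universal property of bispans, arXiv:2010.15722.

[FHS] J. Funk, P. Hofstra and B. Steinberg, Isotropy and crossed toposes, *Theory Appl. Categ.* 26 (2012).

[GK] N. Gambino and J. Kock, Polynomial functors and polynomial monads, *Math. Proc. Cambridge Philos. Soc.* 154 (2013); arXiv:0906.4931.

[HM] P. Hoogendijk and O. de Moor, Container types categorically, *J. Funct. Programming* 10 (2000).

[HX] J. Hua and Y. Xu, Polynomial functors in $\pi$-clans for the semantics of type theory, arXiv:2602.05689.

[Ke] G. M. Kelly, Doctrinal adjunction, in *Category Seminar*, Lecture Notes in Math. 420, Springer, 1974.

[Ko] A. Kock, Strong functors and monoidal monads, *Arch. Math.* 23 (1972).

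[KK] A. Kock and J. Kock, Local fibered right adjoints are polynomial, arXiv:1005.4236.

[N] S. Niefield, Cartesianness: topological spaces, uniform spaces, and affine schemes, *J. Pure Appl. Algebra* 23 (1982).

[SS] B. T. Shapiro and D. I. Spivak, Structures on categories of polynomials, arXiv:2305.00167.

[St] R. Street, Polynomials as spans, arXiv:1903.03890.

[Wa] C. Walker, Universal properties of bicategories of polynomials, arXiv:1806.10477.

[W1] M. Weber, Polynomials in categories with pullbacks, *Theory Appl. Categ.* 30 (2015); arXiv:1106.1983.

[W2] M. Weber, Familial 2-functors and parametric right adjoints, *Theory Appl. Categ.* 18 (2007).
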